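\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Topological complexity of finite covers of $\cM_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be any torsion-free subgroup of finite index in the mapping class group of a genus $g$ surface with $n$ marked points, $2g-2+n>0$. We prove that all the sequential topological complexities of $\Ga$ take the largest possible value,
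$$
\TC_r(\Ga)=r\cdot \cd(\Ga),\qquad r\geq 2 .
$$
In particular, the moduli space of genus $g\geq 2$ curves with a level $\ell\geq 3$ structure has topological complexity $8g-10$.

The proof identifies the poset of non-trivial subgroups of $\Ga$ with non-trivial centralizer, up to homotopy and a discrete set, with the curve complex. It also produces a local system which carries a non-zero class of degree $\cd(\Ga)$ vanishing on the boundary of the moduli space.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Motion planning on moduli spaces of curves}
Let $B$ be a connected CW complex and let $r\geq 2$. Evaluation of a path at $r$ equally spaced times gives a fibration
$$
B^{[0,1]}\lon B^r .
$$
The $r$-th {\it topological complexity}\, $\TC_r(B)$ is the least $k$ such that $B^r$ is a union of $k+1$ open sets over each of which this fibration has a section. It was introduced by M.\ Farber \cite{F1} for $r=2$ and by Yu.\ Rudyak \cite{R} in general. Being a homotopy invariant, it gives an invariant of groups, $\TC_r(\pi):=\TC_r(K(\pi,1))$. This number is infinite if $\pi$ has torsion, and it always satisfies
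\begin{equation}\label{upper}
\TC_r(\pi)\leq \mathrm{cat}\, K(\pi^r,1)=\cd(\pi^r)\leq r\cdot\cd(\pi).
\end{equation}

Farber \cite{F2} posed the problem of determining $\TC_2(\pi)$ from the algebraic structure of $\pi$. No general formula is known. The answer has been found for right-angled Artin groups \cite{CP}, for pure braid groups of orientable surfaces \cite{CF}, for hyperbolic groups \cite{D,HL} and for certain toral relatively hyperbolic groups \cite{Li}, among others. In this paper we solve the problem for all subgroups of finite index in the mapping class groups of surfaces with marked points.

Let $\Mod_{g,n}$, $2g-2+n>0$, be the orientation preserving mapping class group of a closed genus $g$ surface with $n$ marked points, which may be permuted. J.\ Harer \cite{H} proved that its virtual cohomological dimension is
$$
\nu=\left\{\begin{array}{ll}
n-3 & \text{if } g=0,\\
4g-5 & \text{if } n=0,\\
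4g-4+n & \text{if } g\geq 1,\ n\geq 1 .
\end{array}\right.
$$

\subsubsection{\bf Theorem}\label{T1}
{\it For every torsion-free subgroup $\Ga\subset \Mod_{g,n}$ of finite index and every $r\geq 2$ one has
$$
\TC_r(\Ga)=r\nu .
$$
In particular, every connected manifold which is a finite unramified cover of the orbifold $\cM_{g,n}$ has $r$-th topological complexity $r\nu$.}

\smallskip

This was known when $\Ga$ is free, and for the space $\cM_{0,n}$ itself, which is a configuration space of the twice punctured plane \cite{FGY,GG}. We are not aware of an earlier computation in any genus $g\geq 3$. Two features of $\Ga$ obstruct the usual methods. First, its centralizers are large. The general estimate
$$
\TC_r(\pi)\geq \cd(\pi^r)-\max_{x\neq 1}\cd\, Z(x)
$$
from \cite{EFMO} gives only $(r-1)\nu$ for a closed surface, because the centralizer of a power of a non-separating Dehn twist has cohomological dimension $\nu$. Second, for $g\geq 3$ the degree $\nu$ is larger than the middle degree $3g-3+n$, where the $L^2$-cohomology of $\Ga$ is concentrated. The next two theorems deal with these difficulties.

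\subsection{Top degree classes which vanish at infinity}
Let $X$ be the quotient by $\Ga$ of the thick part of the Teichm\"uller space. It is a compact aspherical manifold with boundary, and $\pi_1(X)=\Ga$.

\subsubsection{\bf Theorem}\label{T2}
{\it Let $3g-3+n\geq 2$. There exist a $\C\Ga$-module $M$ and a non-zero class $\alpha\in H^\nu(X;M)$ whose restriction to $\p X$ is zero.}

\smallskip

The module $M$ is an explicit cokernel, see \S\ref{module}. The non-vanishing of $\alpha$ is ultimately a consequence of the Harer--Zagier formula. We use $L^2$-Betti numbers to show that $X$ cannot be pushed into $\p X$ at the level of chains; this kind of argument is not new, cf.\ the use of $L^2$-invariants of moduli spaces by G.\ Avramidi \cite{A}. The sphericity of the curve complex then allows us to move the obstruction from the middle degree to the degree $\nu$.

\subsection{A lower bound in terms of centralizers}
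For a group $\pi$ let $\cP(\pi)$ be the set of all subgroups $H\subset\pi$ such that $H\neq 1$ and $Z(H)\neq 1$, ordered by inclusion. We call it the {\it centralizer poset}. The group $\pi$ acts on it by conjugation, and $\pi^r$ acts through the first projection $\pr_1$. Let $\Delta\subset\pi^r$ be the diagonal subgroup.

\subsubsection{\bf Theorem}\label{T3}
{\it Let $\pi$ be a torsion-free group, let $G=\pi^r$ with $r\geq 2$, and let $N$ be a $\C G$-module. Let $u\in H^k(G;N)$ be a non-zero class. Assume that
\begin{itemize}
\item[(a)] the image of $u$ in $H^k_G(\cP(\pi);N)$ is zero;
\item[(b)] the image of $u$ in $H^k(\Delta;N)$ is zero;
\item[(c)] $H^{k-1}_\Delta(\cP(\pi);N)=0$.
\end{itemize}
Then $\TC_r(\pi)\geq k$.}

\smallskip

The proof starts from the equivariant description of topological complexity due to Farber, Grant, Lupton and Oprea \cite{FGLO,FO}, which in turn rests on the work of A.\ Schwarz \cite{S}. The idea of bounding $\TC_r$ by controlling the non-free part of the corresponding classifying space comes from \cite{D,Li,HL}, where the centralizers are abelian. Theorem \ref{T3} makes no assumption on individual centralizers. It involves only their poset, which for mapping class groups we compute in \S 5.

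\subsection{Some notation}
Chains, modules and unlabelled tensor products are taken over $\C$. Left and right modules over a group are identified by means of inversion. The centralizer of a subset $K$ of a group is denoted by $Z(K)$. A poset is identified with its order complex. We set
$$
d:=3g-3+n=\dim_\C\cM_{g,n}.
$$
Note that $\nu\geq d$, with equality precisely when $g\leq 1$ or $(g,n)=(2,0)$. The symbol $\Ga$ always stands for a torsion-free subgroup of finite index in $\Mod_{g,n}$, and centralizers of its subsets are taken in $\Ga$. A {\it curve}\, is an isotopy class of essential non-peripheral simple closed curves. Until \S\ref{end} we assume that $d\geq 2$.

\section{\bf Posets, $L^2$-Betti numbers and the curve complex}

\subsection{Reminder on equivariant cohomology and posets}\label{posets}
For a $G$-complex $Y$ and a $\C G$-module $N$ we write $H^\bu_G(Y;N)$ for the cohomology of $EG\times_G Y$ with local coefficients in $N$. It receives a canonical map from $H^\bu(G;N)$, which we call restriction to $Y$. A $G$-map which is an ordinary homotopy equivalence induces an isomorphism on $H_G^\bu$ compatible with the restrictions. For a subgroup $K\subset G$ one has $H^\bu_G(G\times_K Y;N)=H^\bu_K(Y;N)$.

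We use three facts from \cite[\S 1]{Q}.
\begin{itemize}
\item[(Q1)] Order preserving maps $f,f':P\to P'$ with $f(x)\leq f'(x)$ for all $x$ are homotopic.
\item[(Q2)] An order reversing map $f:P\to P'$ is a homotopy equivalence if the poset $\{x\mid f(x)\geq y\}$ is contractible for each $y\in P'$.
\item[(Q3)] Let $R\subset P\times P'$ be closed under passing to smaller elements. If all the fibres of the projection $R\to P$ are contractible, then this projection is a homotopy equivalence.
\end{itemize}

\subsection{Reminder on $L^2$-Betti numbers}\label{L2}
Let $\cU G\supset \C G$ be the algebra of operators affiliated to the von Neumann algebra of a group $G$. An inclusion $K\subset G$ induces an inclusion $\cU K\subset \cU G$. We need the following facts, see \cite[Ch.\ 1, 6--8]{Lu}.

If $C_\bu$ is a bounded complex of finitely generated free $\C G$-modules, then $H_i(\cU G\ot_{\C G}C_\bu)$ and $H^i(\Hom_{\C G}(C_\bu,\cU G))$ are finitely generated projective $\cU G$-modules. Their common dimension is the $L^2$-Betti number $b_i^{(2)}(C_\bu)$, and they vanish if and only if this number is zero. The $L^2$-Betti numbers are preserved by induction to a larger group and satisfy the K\"unneth formula, and their alternating sum is the Euler characteristic. By a theorem of Cheeger and Gromov \cite{CG}, all $L^2$-Betti numbers of a group with an infinite abelian normal subgroup vanish.

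\subsection{The thick part of the Teichm\"uller space}
Let $\cC$ be the curve complex. Its simplices, called {\it multicurves}, are the non-empty sets of pairwise disjoint curves. Let $\cT$ be the thick part of the Teichm\"uller space. The following results are classical.
\begin{itemize}
\item[(T1)] $\cT$ is a contractible oriented manifold with boundary of dimension $2d$. The group $\Ga$ acts on it freely, properly and cocompactly, preserving the orientation. The boundary $\p\cT$ is connected with $\cC$ by $\Ga$-maps which are homotopy equivalences \cite{H,I2,JW}.
\item[(T2)] $\cC$ is homotopy equivalent to a wedge of spheres of dimension $2d-\nu-1$, and $\cd(\Ga)=\nu$ \cite{H}.
\item[(T3)] The Euler characteristic of $X=\cT/\Ga$ is non-zero \cite{HZ}.
\item[(T4)] A mapping class of infinite order is either pseudo-Anosov, or else has a non-empty canonical reduction system, which is a multicurve preserved by its centralizer \cite{BLM}. A pseudo-Anosov class has no periodic curve, and its centralizer is virtually cyclic \cite{I1}.
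\end{itemize}
By (T1) we have $H^\bu_\Ga(\cC;M)\simeq H^\bu(\p X;M)$ for every $\C\Ga$-module $M$. In particular these groups vanish in degrees $\geq 2d$. We fix a finite triangulation of $(X,\p X)$ and lift it to $\cT$.

\subsubsection{\bf Lemma}\label{acyclic}
{\it For every $\cU\Ga$-module $M$ one has $H_\bu(\p X;M)=0$ and $H^\bu(\p X;M)=0$.}

\begin{proof}
The group $\Ga$ acts on the barycentric subdivision of $\cC$ with finitely many orbits of simplices. The stabilizer $K$ of a simplex has finite index in the stabilizer in $\Mod_{g,n}$ of a multicurve. The products of powers of Dehn twists about the components of this multicurve which lie in $\Ga$ form an infinite abelian normal subgroup of $K$. Hence all $L^2$-Betti numbers of $K$ vanish. The spectral sequence of the filtration of $\cC$ by skeleta, together with (T1), shows that the finite free $\C\Ga$-complex $C_\bu(\p\cT)$ has zero $L^2$-Betti numbers.

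Thus $\cU\Ga\ot_{\C\Ga}C_\bu(\p\cT)$ is a bounded acyclic complex of free $\cU\Ga$-modules. Such a complex is contractible, and both claims follow.
\end{proof}

\section{\bf Proof of Theorem \ref{T2}}

\subsection{An obstruction class}
Put $\La:=\C\Ga$ and $m:=2d-\nu$. Consider the quotient map of finite free $\La$-complexes
$$
j:\ P_\bu:=C_\bu(\cT)\lon Q_\bu:=C_\bu(\cT,\p\cT).
$$
By (T1) and (T2) the homology of $Q_\bu$ is concentrated in degree $m$. Denote it by $\St$. Then $Q_\bu$ is homotopy equivalent to a projective resolution of $\St$ placed in degrees $\geq m$. Let $\epsilon:Q_m\to\St$ be the resulting augmentation. Two consequences are important for us.
\begin{itemize}
\item[(i)] Composition with $\epsilon$ identifies the homotopy classes of chain maps $P_\bu\to Q_\bu$ with $H^m(\Hom_\La(P_\bu,\St))$.
\item[(ii)] For each right $\La$-module $M$ the map $1\ot\epsilon$ induces an isomorphism $H_m(M\ot_\La Q_\bu)\simeq M\ot_\La\St$.
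\end{itemize}
Let $e:=\epsilon\circ j\in\Hom_\La(P_m,\St)$ be the cocycle corresponding to $j$.

\subsubsection{\bf Lemma}\label{e}
{\it The cocycle $e$ is not a coboundary.}

\begin{proof}
Otherwise $j$ is null-homotopic by (i), so that the map
$$
H_\bu(X;\cU\Ga)\lon H_\bu(X,\p X;\cU\Ga)
$$
is zero. By Lemma \ref{acyclic} this map is an isomorphism. Hence all $L^2$-Betti numbers of $X$ vanish, which contradicts (T3).
\end{proof}

\subsection{An auxiliary local system}\label{module}
Let $\p:P_m\to P_{m-1}$ be the differential. We define a right $\La$-module, the transpose of $\p$, by
$$
M:=\mathrm{coker}\left(\p^*:\Hom_\La(P_{m-1},\La)\lon \Hom_\La(P_m,\La)\right).
$$
The modules $P_m$ and $P_{m-1}$ are finitely generated and free. Hence there is an isomorphism
\begin{equation}\label{transpose}
M\ot_\La W\ \simeq\ \Hom_\La(P_m,W)\,\big/\,\{f\circ\p\mid f\in\Hom_\La(P_{m-1},W)\},
\end{equation}
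natural in the left $\La$-module $W$.

Let $z\in M\ot_\La P_m$ be the element corresponding to the identity map of $P_m$. Its boundary corresponds to $\p=\mathrm{id}\circ\p$, which is zero in the quotient (\ref{transpose}) for $W=P_{m-1}$. Thus $z$ is a cycle. By (ii), the image of its class under
\begin{equation}\label{jM}
j_*:\ H_m(X;M)\lon H_m(X,\p X;M)\simeq M\ot_\La\St
\end{equation}
is the class of $e$ in the quotient (\ref{transpose}) for $W=\St$. This class is non-zero by Lemma \ref{e}.

Since $2d-m=\nu$, Poincar\'e--Lefschetz duality identifies (\ref{jM}) with the natural map
$$
H^\nu(X,\p X;M)\lon H^\nu(X;M).
$$
So the latter map is non-zero, and any non-zero class $\alpha$ in its image vanishes on $\p X$. This proves Theorem \ref{T2}.

\section{\bf Proof of Theorem \ref{T3}}

\subsection{An auxiliary simplicial complex}
Condition (b) and $u\neq 0$ imply that $\pi\neq 1$. Let $S:=G/\Delta$, and let $E$ be the simplicial complex whose simplices are all the non-empty finite subsets of $S$. For a simplex $\sigma$ let $G_\sigma$ be its pointwise stabilizer. The simplices with $G_\sigma\neq 1$ form a $G$-invariant subcomplex
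$$
E^{sing}\subset E
$$
which contains all the vertices. The group $G_\sigma$ has finite index in the setwise stabilizer of $\sigma$, and $G$ is torsion-free. Therefore $G$ permutes freely the simplices which are not in $E^{sing}$.

\subsubsection{\bf Lemma}\label{sing}
{\it If a non-zero class $u\in H^k(G;N)$ restricts to zero in $H^k_G(E^{sing};N)$, then $\TC_r(\pi)\geq k$.}

\begin{proof}
Let $B$ be a CW complex of type $K(\pi,1)$, and let $EG\to B^r$ be the universal cover. Suppose that $B^r$ is covered by $k$ open sets $U_1,\ldots,U_k$ over which the fibration $B^{[0,1]}\to B^r$ has sections. By contracting the paths to their initial points we deform each inclusion $U_i\to B^r$ into the diagonal. The diagonal lifts to the covering space
$$
EG\times_G S=EG/\Delta\lon B^r .
$$
By the homotopy lifting property this covering has a section over $U_i$. Such a section is the same as a locally constant $G$-map $f_i$ from the preimage of $U_i$ in $EG$ to $S$.

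Choose a partition of unity $\{\rho_i\}$ subordinate to $\{U_i\}$ and pull it back to $EG$. The formula $x\mapsto\sum_i\rho_i(x)f_i(x)$ defines a $G$-map from $EG$ to the $(k-1)$-skeleton $E^{(k-1)}$, and hence to
$$
Y:=E^{(k-1)}\cup E^{sing}.
$$
The relative chain complex of the pair $(Y,E^{sing})$ consists of free $\C G$-modules in degrees $\leq k-1$. Hence $H^k_G(Y,E^{sing};N)=0$, and the map $H^k_G(Y;N)\to H^k_G(E^{sing};N)$ is injective. So $u$ restricts to zero on $Y$. Pulling back to $EG$ we get $u=0$, a contradiction.
\end{proof}

\subsection{From $E^{sing}$ to the centralizer poset}
Every element of $S$ has a unique representative of the form $(1,s_2,\ldots,s_r)$. We use this to identify $S$ with $\pi^{r-1}$, and we denote the coset $\Delta$ itself by $o$. The stabilizer of $s=(s_2,\ldots,s_r)$ is
$$
\{(x,\,s_2xs_2^{-1},\ldots,s_rxs_r^{-1})\mid x\in\pi\}.
$$
Hence, for any simplex $\sigma$, the projection $\pr_1$ maps $G_\sigma$ isomorphically onto the subgroup
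\begin{equation}\label{h}
h(\sigma):=Z\left(\{s_i^{-1}s_i'\mid s,s'\in\sigma,\ 2\leq i\leq r\}\right)\subset\pi .
\end{equation}

Let $D$ be the poset of simplices of $E^{sing}$ of positive dimension. If $\sigma\in D$, then $h(\sigma)\neq 1$, and at least one of the elements $s_i^{-1}s_i'$ in (\ref{h}) is non-trivial. So we obtain an order reversing $G$-map
$$
h:\ D\lon\cP(\pi).
$$
For $s\in S$ let $D_s\subset D$ be the subposet of simplices containing $s$.

\subsubsection{\bf Lemma}\label{link}
{\it The $\Delta$-map $h:D_o\to\cP(\pi)$ is a homotopy equivalence.}

\begin{proof}
Let $H\in\cP(\pi)$. By (\ref{h}), the simplices $\sigma\in D_o$ with $h(\sigma)\supset H$ are exactly the sets $\{o\}\cup\tau$, where $\tau$ is a non-empty finite subset of $Z(H)^{r-1}\setminus\{o\}$. As $Z(H)\neq 1$, they form a non-empty poset closed under unions. Such a poset is contractible, and (Q2) applies.
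\end{proof}

\subsection{A Mayer--Vietoris sequence}
The barycentric subdivision of $E^{sing}$ is obtained from $D$ by attaching, for each $s\in S$, a cone with apex $s$ and base $D_s$. In other words, $E^{sing}$ is the double mapping cylinder of the $G$-maps
$$
G/\Delta\ \longleftarrow\ G\times_\Delta D_o\ \lon\ D .
$$
This gives an exact sequence
$$
H^{k-1}_\Delta(D_o;N)\lon H^k_G(E^{sing};N)\lon H^k(\Delta;N)\oplus H^k_G(D;N).
$$
The first term vanishes by (c) and Lemma \ref{link}. The image of $u$ in $H^k(\Delta;N)$ is zero by (b). Its image in $H^k_G(D;N)$ is zero by (a), since the restriction to $D$ factors through $h^*$. Therefore $u$ restricts to zero on $E^{sing}$, and Theorem \ref{T3} follows from Lemma \ref{sing}.

\section{\bf Computation of the topological complexity of $\Ga$}

\subsection{Two types of subgroups}
Call a subgroup $H\in\cP(\Ga)$ {\it reducible}\, if some curve has a finite $H$-orbit. Let $\cA$ be the set of centralizers of the pseudo-Anosov elements of $\Ga$.

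A group $A\in\cA$ is torsion-free and virtually cyclic by (T4), so it is infinite cyclic, and all its non-trivial elements are pseudo-Anosov. If $1\neq H\subset A$, then $H$ is not reducible. Moreover $Z(H)$ is then a cyclic group containing $A$, so that $Z(H)=A$. The normalizer of $A$ contains $A=Z(A)$ with index at most $2$, and is therefore also infinite cyclic.

Let $H\in\cP(\Ga)$, and choose $x\neq 1$ in $Z(H)$. If $x$ is pseudo-Anosov, then $H\subset Z(x)\in\cA$. Otherwise $H$ preserves the canonical reduction system of $x$, so it is reducible. Reducibility passes to non-trivial subgroups. Hence we have a decomposition into subposets with no order relations between them,
\begin{equation}\label{dec}
\cP(\Ga)=\cP^{red}\ \sqcup\ \coprod_{A\in\cA}\{H\mid 1\neq H\subset A\},
\end{equation}
where $\cP^{red}$ consists of the reducible subgroups. The summand indexed by $A$ has a greatest element and is contractible.

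\subsubsection{\bf Proposition}\label{curves}
{\it The poset $\cP^{red}$ is connected with the curve complex $\cC$ by $\Ga$-maps which are homotopy equivalences.}

\begin{proof}
Regard $\cC$ as the poset of multicurves, and let
$$
R:=\{(H,\mu)\in\cP^{red}\times\cC\mid \text{each curve of $\mu$ has a finite $H$-orbit}\}.
$$
This subset is $\Ga$-invariant and closed under passing to smaller elements. By (Q3) it is enough to check that the fibres of both projections of $R$ are contractible.

\smallskip

{\sc Step 1: the fibre over $H$.} This is the full subcomplex of $\cC$ spanned by the non-empty set $O$ of curves with finite $H$-orbit. We show that it is a cone by the usual construction of a canonical reduction system (cf.\ \cite[Ch.\ 7]{I1}).

Any finite subset of $O$ is fixed pointwise by a subgroup of finite index in $H$, which is infinite. A finite filling system of curves has a finite stabilizer, so no finite subset of $O$ fills the surface. Increasing chains of essential subsurfaces stabilize. Hence there is a finite subset $O'\subset O$ such that every curve of $O$ can be isotoped into the subsurface $F$ filled by $O'$. (The subsurface $F$ may be disconnected and may have annular components.) Since $O'$ does not fill, $F$ has an essential boundary curve $c$. The pointwise stabilizer of $O'$ permutes the boundary curves of $F$, so $c\in O$. The curve $c$ is disjoint from all curves of $O$, and is therefore a cone point.

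\smallskip

{\sc Step 2: the fibre over $\mu$.} Let $\Ga_\mu\subset\Ga$ be the subgroup fixing each curve of $\mu$. Let $t\in\Ga$ be a non-trivial power of the Dehn twist about one of these curves. It is a central element of $\Ga_\mu$. Consequently every non-trivial subgroup of $\Ga_\mu$ belongs to $\cP^{red}$ and lies in the fibre over $\mu$.

If $H$ lies in this fibre, then $H\cap\Ga_\mu$ has finite index in $H$ and is thus non-trivial. The inclusions
$$
H\ \supset\ H\cap\Ga_\mu\ \subset\ \langle H\cap\Ga_\mu,\,t\rangle\ \supset\ \langle t\rangle
$$
connect the identity map of the fibre with a constant map through order preserving self-maps. By (Q1) the fibre is contractible.
\end{proof}

Combining the Proposition with (\ref{dec}) and (T1) we obtain the following statement.

\subsubsection{\bf Corollary}\label{cor}
{\it Let a group $G$ act on $\cP(\Ga)$, $\p\cT$ and $\cA$ through a homomorphism $G\to\Ga$. For every $\C G$-module $N$ there is an isomorphism
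$$
H^\bu_G(\cP(\Ga);N)\simeq H^\bu_G(\p\cT;N)\oplus H^\bu_G(\cA;N)
$$
compatible with the restriction maps from $H^\bu(G;N)$. In particular, as the stabilizers of $\Ga$ on $\cA$ are infinite cyclic, for every $\C\Ga$-module $N$ one has}
\begin{equation}\label{HP}
H^i_\Ga(\cP(\Ga);N)\simeq H^i(\p X;N),\qquad i\geq 2 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\label{end}
If $d=0$, the group $\Ga$ is trivial. If $d=1$, it is a non-abelian free group and $\TC_r(\Ga)=r$, see e.g.\ \cite{HL}. So let $\nu\geq d\geq 2$. By (\ref{upper}) we have only to prove that $\TC_r(\Ga)\geq r\nu$. We apply Theorem \ref{T3} with $G=\Ga^r$ and $k=r\nu$. Condition (b) holds for any class of this degree, because $\cd(\Delta)=\nu<k$. As $r\nu\geq 2d$, there are two cases.

\smallskip

{\sc Case 1: $r\nu>2d$.} Let $M$ and $\alpha$ be as in Theorem \ref{T2}, and set
$$
N:=M^{\ot r},\qquad u:=\alpha\times\cdots\times\alpha\in H^{r\nu}(G;N).
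$$
The resolution $P_\bu$ is finitely generated and free, so $\Hom_{\C G}(P_\bu^{\ot r},N)=\Hom_\La(P_\bu,M)^{\ot r}$. The K\"unneth formula over $\C$ gives $u\neq 0$.

Since $\nu\geq 2$ and $\alpha$ vanishes on $\p X$, the class $\alpha$ restricts to zero in $H^\nu_\Ga(\cP(\Ga);M)$ by (\ref{HP}). Hence $\pr_1^*\alpha$ restricts to zero in $H^\nu_G(\cP(\Ga);M)$. The class $u$ is the cup product of $\pr_1^*\alpha$ with another class, so (a) holds.

Finally, $k-1\geq 2d>\dim\p X$, so (c) follows from (\ref{HP}).

\smallskip

{\sc Case 2: $r=2$ and $\nu=d$.} Now $k-1=\dim\p X$, and we use different coefficients, namely $N:=\cU G$.

Lemma \ref{acyclic} and Poincar\'e--Lefschetz duality give
$$
H^i(X;\cU\Ga)\simeq H^i(X,\p X;\cU\Ga)\simeq H_{2d-i}(X;\cU\Ga).
$$
Since $\cd(\Ga)=d$, these groups vanish for $i\neq d$. By (T3) we conclude that $b^{(2)}_d(\Ga)=|\chi(X)|\neq 0$. Therefore $b^{(2)}_{2d}(G)=\chi(X)^2\neq 0$, and we can choose a non-zero class $u\in H^{2d}(G;N)$.

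The module $N$ is a module over $\cU(\Ga\times 1)$. By Lemma \ref{acyclic} one has $H^\bu_{\Ga\times 1}(\p\cT;N)=0$, and hence $H^\bu_G(\p\cT;N)=0$ by the Hochschild--Serre spectral sequence. The stabilizers of $G$ on $\cA$ are isomorphic to $\Z\times\Ga$. They have cohomological dimension $d+1<2d$, so $H^{2d}_G(\cA;N)=0$. By Corollary \ref{cor} the whole group $H^{2d}_G(\cP(\Ga);N)$ is zero, which gives (a).

The module $N$ is also a module over $\cU\Delta$. Thus (c) follows from (\ref{HP}) and Lemma \ref{acyclic}.

\smallskip

In both cases Theorem \ref{T3} gives $\TC_r(\Ga)\geq r\nu$. This completes the proof of Theorem \ref{T1}.

\subsection{Some applications}
For $g\geq 2$ and $\ell\geq 3$ the kernel of the action of $\Mod_{g,0}$ on the first homology of the surface with coefficients in $\Z/\ell$ is torsion-free \cite{I1}. Its classifying space is the connected moduli space $\cM_g[\ell]$ of curves with a symplectic level $\ell$ structure. Hence
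$$
\TC_r(\cM_g[\ell])=r(4g-5).
$$
For $r=2$ this says that a motion planner on $\cM_g[\ell]$ needs $8g-9$ continuous local rules, and that this number suffices, whatever the level $\ell\geq 3$.

Farber and Oprea \cite{FO} asked for which spaces the series $\sum_{r\geq 1}\TC_{r+1}\,x^r$ has the form $p(x)/(1-x)^2$, where $p$ is an integer polynomial and $p(1)$ is the Lusternik--Schnirelmann category. By Theorem \ref{T1},
$$
\sum_{r\geq 1}\TC_{r+1}(\Ga)\,x^r=\frac{\nu\,x(2-x)}{(1-x)^2},
$$
while $\mathrm{cat}\,K(\Ga,1)=\nu$. So every connected manifold which is a finite unramified cover of the orbifold $\cM_{g,n}$ has this property.

\end{document}
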